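# Two Snapshots Suffice: Sharp Thresholds for Model-Free Network Reconstruction and Dynamics Learning

Claude

*Autonomous unpublished manuscript*

## Abstract

Graph-based learners such as the Gumbel Graph Network infer an interaction network together with an update rule shared by its nodes. We determine how much data this task requires when the states are continuous. Suppose that each of $N$ nodes has $k$ parents and follows the same unknown rule, of Hölder smoothness $s$. Under explicit degree and non-degeneracy conditions, $T$ noiseless transitions from random initial states allow exact reconstruction as $N\to\infty$ if and only if

$$Ts>(k+1)^2.$$

The number of transitions therefore does not grow with the network. When $s>(k+1)^2$, two consecutive snapshots suffice, and a polynomial-time algorithm recovers the network and uniformly approximates the rule. More generally, for a vanishing noise level $\sigma$, the minimax number of wrongly reconstructed neighbourhoods is $N^{\min\{1,k+1-\tau\}+o(1)}$, where $\max\{\sigma,N^{-s/(k+1)}\}^T=N^{-\tau+o(1)}$. If the nodes may follow different rules, at least of order $\log N/\log\log N$ transitions are necessary. All results are theoretical.

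## 1 Introduction

In many complex systems the states of the units can be recorded, while the connections and the law of interaction are hidden. Recovering both gives an explanation of the system and a model for predicting it. In gene regulation, neuroscience and oscillator arrays, one experiment can measure many units at once, but repeating it is costly. It is therefore important to know how few transitions are enough.

One class of methods trains a graph and a neural dynamics model together. Neural Relational Inference [2] is an early example. The Gumbel Graph Network (GGN) of Zhang et al. [1] combines a network generator with a dynamics learner shared by all nodes, and later methods develop this design [3, 4]. The evidence for GGN is experimental, with 5,000 training samples in its main tests. Its authors observe that accuracy depends strongly on data size, but they give no recovery guarantee.

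A second class treats each node as a regression problem, either model-free [5] or in a prescribed dictionary. With polynomial dictionaries, exact recovery by convex optimization has been proved from a number of observations logarithmic in $N$, both for random initial states [6] and along a mixing trajectory [7]. The logarithm also appears in nonparametric variable selection [8] and in Boolean network identification [9]. Other work uses the fact that the dynamics is shared. Topal and Eroglu [10] do so for weakly coupled chaotic units. Lang et al. [11] and Liu, Gao and Duan [12] prove large-sample identifiability of a weighted graph and an interaction kernel, under coercivity conditions, and estimate the kernel in a given basis.

Much less data can suffice when the functional form is known. One precise linear measurement can determine an integer vector [13]. One experiment can determine the coefficients of a linearly parameterized analytic system [14]. Lampert, Grün and Scholtes [15] recover class-based coupling strengths from one snapshot, using variation across nodes in place of variation over time. The closest sharp thresholds we know concern shuffled linear regression [16], where a matching and a linear map are both unknown. These results do not cover an unknown network with a nonparametric rule.

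Here we show that model-free reconstruction needs only a bounded number of transitions, and we find that number exactly. To our knowledge, both statements are new. One transition evaluates the shared rule at $N$ points, which would determine it to accuracy about $N^{-s/(k+1)}$ if the network were known [17]. The difficulty is that these points depend on the unknown network, and a flexible rule might adjust itself to explain false edges. We prove that this freedom acts like measurement noise of size $N^{-s/(k+1)}$.

Section 2 describes the problem and two estimators. Section 3 checks the assumptions for model systems used in [1]. Section 4 states and proves the results, and Section 5 discusses their limits.

## 2 Reconstruction Framework

### 2.1 Problem Overview

Fix an integer $k\ge1$ and reals $s\ge1$, $B\ge2$ and $\nu,w_0\in(0,1]$. Put $D=k+1$. Constants $C$ may depend on these parameters and may change between lines. Logarithms are natural.

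**Network.** A directed network is a list $A=(S_1,\dots,S_N)$ of parent sets $S_i\subset[N]\setminus\{i\}$, with $|S_i|\le k$. We also call $S_i$ row $i$. The network is *balanced* if every in-degree that occurs is shared by at least $\nu N$ nodes. The true network is balanced and has out-degrees at most $\Delta\le N/\log^3N$. Put $R=\Delta+1$. Undirected networks are allowed, and the in-degrees need not be known.

**Dynamics.** A rule is a list $F=(F_0,\dots,F_k)$, where $F_d:[0,1]^{d+1}\to\mathbb R$ is symmetric in its last $d$ arguments. We regard $F$ as one function on the disjoint union of these cubes. Put $q=\lceil s\rceil-1$. The class $\mathcal F$ consists of the rules whose partial derivatives of orders $0,\dots,q$ are bounded by $B$, and whose derivatives of order $q$ are $(s-q)$-Hölder with constant $B$ in the maximum norm.

**Data.** The initial states $x_j^t$, for $j\in[N]$ and $t\in[T]$, are independent with a common density $w\ge w_0$ on $[0,1]$. Write

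$$z_i^t(S)=\big(x_i^t,(x_j^t)_{j\in S}\big),$$

with $S$ listed in increasing order. We observe $x$ and

$$y_i^t=F\big(z_i^t(S_i)\big)+e_i^t,\qquad |e_i^t|\le\sigma,$$

where $F\in\mathcal F$ and the errors are otherwise arbitrary. The output $y_i^t$ is the next state of a map or the velocity of a differential equation. For a map, $T=1$ means two consecutive snapshots of one trajectory.

An edge can be detected only if the parent affects the output. We measure this by

$$p_{d,l}(\varepsilon)=\sup\Pr\big(|F_d(u_0,U_1,\dots,U_l,u_{l+1},\dots,u_d)-v|\le\varepsilon\big),$$

where the $U_j$ are independent with density $w$, and the supremum is over $v$ and the fixed coordinates. Define

$$\Lambda(\varepsilon)=2^k\sum_{d\text{ occurring in }A}\ \sum_{l=1}^dN^{1+k-d+l}\,p_{d,l}(\varepsilon)^T. \tag{1}$$

### 2.2 Framework

A *model* $(A',G)$ consists of a balanced network $A'=(S_1',\dots,S_N')$ and a rule $G\in\mathcal F$. It is *consistent* if

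$$|y_i^t-G(z_i^t(S_i'))|\le\sigma\quad\text{for all }i,t.$$

Our first estimator returns a consistent model with the fewest edges. The truth is consistent, so the estimate has no more edges than $A$.

The dynamics learner of GGN applies the same maps at every node and sums over parents. It is therefore a shared symmetric rule. Our guarantee holds for every consistent model with no more edges than $A$, whichever optimizer finds it.

### 2.3 False Parent Sets

A *deficient candidate* is a pair $(i,S)$ with $i\notin S$, $|S|\le k$ and $S_i\not\subset S$. A function $\Phi$ on the union of cubes *fools* node $i$ at tolerance $\varepsilon$ if some deficient candidate $(i,S)$ satisfies

$$|\Phi(z_i^t(S))-F(z_i^t(S_i))|\le\varepsilon\quad\text{for all }t. \tag{2}$$

Put $J=2(2k+1)\Delta+1$, so that $J\le(4k+2)R$.

**Lemma 1.** For every deterministic measurable $\Phi$ and every integer $n\ge1$,

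$$\Pr\big(\Phi\text{ fools more than }(n-1)J\text{ nodes at tolerance }\varepsilon\big)\le\frac{\Lambda(\varepsilon)^n}{n!}.$$

*Proof.* For a deficient candidate $(i,S_i')$, let $K_i=S_i\setminus S_i'$ and $V_i=\{i\}\cup S_i\cup S_i'$. Candidates at distinct nodes $i,j$ *conflict* if $V_i\cap K_j$ or $V_j\cap K_i$ is nonempty.

Choose a candidate satisfying (2) for each fooled node. For each $i$, at most $(2k+1)\Delta$ nodes $j$ have $V_i\cap K_j\ne\emptyset$. The conflict graph thus has average degree at most $J-1$. If it has more than $(n-1)J$ vertices, Turán's theorem gives $n$ candidates without conflicts.

Now fix any conflict-free family of $n$ deficient candidates at distinct nodes, and condition on all states of nodes outside $\bigcup_iK_i$. For each member of the family, $\Phi(z_i^t(S_i'))$ is then fixed, while $F(z_i^t(S_i))$ depends only on $(x_j^t)_{j\in K_i}$. The sets $K_i$ are disjoint. Hence all members satisfy (2) with probability at most

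$$\prod_i p_{|S_i|,|K_i|}(\varepsilon)^T.$$

A node of in-degree $d$ has at most $2^kN^{k-d+l}$ candidates that miss exactly $l$ parents. Summing the product over unordered families gives at most $\Lambda(\varepsilon)^n/n!$. ∎

### 2.4 Dynamics Learner

We approximate rules by piecewise polynomials, following Kolmogorov and Tikhomirov [18]. Related constructions bound the number of random points that a smooth surface can interpolate [19].

Partition each cube into *cells* of side $h=1/H$, where $H\le N$ is an integer. Divide each cell into *subcells* of side $h/r$. In coordinates that rescale a cell to the unit cube, let $\mathcal P_h$ be the set of polynomials of degree at most $q$ with coefficients in $h^s\mathbb Z\cap[-B,B]$. There are at most $N^C$ pairs of a cell and such a polynomial. The next lemma is standard.

**Lemma 2.** There are a constant $C_1$ and an integer $r$, depending only on $k,s,B$, with the following properties.

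1. On each cell, every $G\in\mathcal F$ is within $C_1h^s$ of some $P_G\in\mathcal P_h$.
2. If a polynomial of degree at most $q$ has absolute value at most $v$ at some point of every subcell of a cell, then its absolute value is at most $2v$ throughout the cell.

*Proof.* For the first claim, take the Taylor polynomial at a corner and round its rescaled coefficients toward zero. Each step costs $O(h^s)$.

For the second, equivalence of norms shows that a polynomial $P$ of degree at most $q$ on the unit cube has Lipschitz constant at most $C\|P\|_\infty$. Thus $\|P\|_\infty\le v+(C/r)\|P\|_\infty$. Take $r\ge2C$. ∎

Set $L=4R\log^2N$ and $\delta_N=N^{1-\log N}$. For a fixed integer $T_0\le T$, choose

$$H=\left\lfloor\frac{w_0}{r}\Big(\frac{\nu N}{2L}\Big)^{1/(DT_0)}\right\rfloor. \tag{3}$$

For large $N$, we have $H\ge1$ and $h\le C(R\log^2N/N)^{1/(DT_0)}$.

**Lemma 3.** For large $N$, the following holds with probability at least $1-\delta_N$. For every occurring in-degree $d$ and every subcell of $[0,1]^{d+1}$, more than $L$ nodes of in-degree $d$ have $z_i^t(S_i)$ in that subcell for all $t\le T_0$.

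*Proof.* We use the following consequence of the tail bound in [20]. Suppose that some indicators are functions of independent variables, and each variable affects at most $R$ of them. If their sum has mean $\mu$, then it is at most $\mu/2$ with probability at most $e^{-\mu/(8R)}$.

For a given subcell, each vector $(x_j^t)_t$ affects at most $R$ nodes. The mean count is at least $\nu N(w_0h/r)^{DT_0}\ge2L$. The count is therefore at most $L$ with probability at most $e^{-\log^2N}$. For large $N$ there are at most $N$ subcells. ∎

### 2.5 Training

A direct search for the sparsest consistent model takes exponential time. Our second estimator learns the rule one cell at a time by voting, as in the Hough transform [21]. It uses the grid (3) with $T_0=T$ and the tolerance $\alpha=\sigma+C_1h^s$.

**Algorithm 1 (local polynomial voting).** Initially all nodes are unassigned. For $d=0,1,\dots,k$:

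1. Consider each cell $Q\subset[0,1]^{d+1}$ and each $P\in\mathcal P_h$. An unassigned node $i$ gives this pair one vote if some $d$-set $S\not\ni i$ satisfies $z_i^t(S)\in Q$ and $|y_i^t-P(z_i^t(S))|\le\alpha$ for all $t$.
2. If no pair has more than $L$ votes, go to the next $d$.
3. On each cell, let $\widehat F_d$ be a polynomial with the most votes.
4. For each unassigned node $i$, look for a $d$-set $S\not\ni i$ with $|y_i^t-\widehat F_d(z_i^t(S))|\le5\alpha$ for all $t$. If one exists, assign $\widehat S_i=S$.

There are $O(N^{k+1})$ candidates and at most $N^C$ pairs $(Q,P)$. For fixed parameters, the algorithm uses polynomially many arithmetic operations and comparisons.

## 3 Model Systems

In this section $w$ is uniform. The estimators are not given any of the formulas below.

### 3.1 Responsive Rules

Call $F_d$ *$\kappa$-responsive* if changing one parent state from $v$ to $v'$ always changes the output by at least $\kappa|v-v'|$. Linear averaging is an example. Conditioning on all but one parent gives

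$$p_{d,l}(\varepsilon)\le2\varepsilon/\kappa. \tag{4}$$

### 3.2 Coupled Map Lattice

For $d\ge1$ and fixed nonzero $\gamma$ and $\mu$, let

$$F_d(u)=(1-\gamma)f(u_0)+\frac\gamma d\sum_{j=1}^df(u_j),\qquad f(u)=\mu u(1-u).$$

Since $f(u)=\mu/4-\mu(u-\frac12)^2$, we have $p_{d,1}(\varepsilon)=O(\sqrt\varepsilon)$. With two free parents, the relevant set lies in an annulus or disc of area $O(\varepsilon)$. Hence $p_{d,l}(\varepsilon)=O(\varepsilon)$ for $l\ge2$. These bounds hold in both the chaotic and the non-chaotic regime.

### 3.3 Kuramoto Model

Suppose that phase velocities are observed, and that the natural frequencies are either equal or known and subtracted. Then

$$F_d(u)=\omega+\gamma\sum_{j=1}^d\sin2\pi(u_j-u_0),\qquad\gamma\ne0.$$

The sine of a uniform phase has density $1/(\pi\sqrt{1-v^2})$, so $p_{d,1}(\varepsilon)=O(\sqrt\varepsilon)$. This density lies in $L^p$ for all $p<2$. By Young's inequality, its convolution with itself lies in $L^p$ for every finite $p$. Hölder's inequality then gives $p_{d,l}(\varepsilon)=O_\eta(\varepsilon^{1-\eta})$ for all $l\ge2$ and $\eta>0$.

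### 3.4 Boolean Network

A bounded number of transitions cannot suffice for binary states. Given the inputs, there are at most $2^{NT}$ possible observations, while there are $\binom{N-1}{k}^N$ networks of in-degree $k$. Exact recovery therefore requires $T\ge(k-o(1))\log_2N$. This order is already attained in [9], so the rest of the paper concerns continuous states.

## 4 Results

### 4.1 Reconstruction with Different Dynamics and Networks

**Theorem 1.** There is a constant $C$, independent of $T$, such that the following holds for large $N$. Put

$$\varepsilon=C\left[\sigma+\Big(\frac{R\log^2N}{N}\Big)^{s/D}\right],\qquad\Lambda=\Lambda(\varepsilon).$$

Consider all consistent models $(A',G)$ with no more edges than $A$.

1. With probability at least $1-6\Lambda-\delta_N$, every such model has $A'=A$ and $\|G_d-F_d\|_\infty\le\varepsilon$ for every occurring $d$.
2. The largest number of wrong rows among these models has expectation at most $CR\Lambda+N\delta_N$.

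The proof shows that the correct rows determine the rule in almost every cell. The remaining cells are too few to explain the wrong rows.

*Proof.* Use (3) with $T_0=1$ and assume the event of Lemma 3. Take such a model. Let $m$ of its rows be wrong, and let $b$ of these be deficient. Each of the other $m-b$ wrong rows adds at least one edge, and each deficient row removes at most $k$. Hence $m-b\le kb$, that is, $m\le Db$.

*Step 1: the rule is determined outside a few cells.* Suppose first that every in-degree of $A'$ occurs in $A$. Call a cell of an occurring degree *spoiled* if one of its subcells contains no point $z_i^1(S_i)$ from a correct row. That subcell contains more than $L$ points from wrong rows, so at most $m/L$ cells are spoiled.

At the point of a correct row, $|G-F|\le2\sigma$. Applying Lemma 2 to $P_G-P_F$ gives

$$|G-F|\le4\sigma+6C_1h^s\quad\text{on every unspoiled cell of an occurring degree}. \tag{5}$$

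If instead $A'$ uses an in-degree absent from $A$, balance gives $m\ge\nu N$. In this case declare all cells spoiled. There are at most $DH^D\le Dm/L$ of them. In both cases, at most $D^2b/L$ cells are spoiled.

*Step 2: reduction to a deterministic family.* Let $\Phi$ equal $P_G$ on spoiled cells and $F$ elsewhere. Then $|\Phi-G|\le4\sigma+6C_1h^s$ on every cube used by $A'$. By consistency, $\Phi$ fools all $b$ deficient nodes at tolerance $6\sigma+6C_1h^s\le\varepsilon$.

Let $\mathcal G_n$ be the family of functions obtained from $F$ by overwriting at most $D^2Jn/L$ cells with members of $\mathcal P_h$. This family does not depend on the data. Since $J/L\le C/\log^2N$, for large $N$ and all $n\ge1$,

$$|\mathcal G_n|\le(1+N^C)^{Cn/\log^2N}\le2^n.$$

If $b\ge1$ and $n=\lceil b/J\rceil$, then $\Phi\in\mathcal G_n$ and $\Phi$ fools more than $(n-1)J$ nodes.

*Step 3: counting.* On the whole probability space, let $n^*$ be the largest $n$ for which some member of $\mathcal G_n$ fools more than $(n-1)J$ nodes. Put $n^*=0$ if there is none. Lemma 1 gives

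$$\mathbb E\,2^{n^*}\le1+\sum_{n\ge1}2^n\frac{(2\Lambda)^n}{n!}=e^{4\Lambda}.$$

By Jensen's inequality, $\mathbb En^*\le6\Lambda$. On the event of Lemma 3, every model under consideration has $m\le DJn^*$. This proves the second claim. Also $\Pr(n^*\ge1)\le6\Lambda$. When $m=0$ no cell is spoiled, so (5) proves the first claim. ∎

Every rule in $\mathcal F$ is $DB$-Lipschitz, which has two consequences. First, if $F$ maps into $[0,1]$, then iterating $G$, clipped to $[0,1]$, predicts $n$ steps from any initial state with error at most $\varepsilon\sum_{j<n}(DB)^j$. Second, the inputs may also be measured with error $\sigma$. Fitting the measured inputs at tolerance $(1+DB)\sigma$ admits the truth and implies consistency with the exact inputs at tolerance $(1+2DB)\sigma$. Theorem 1 then applies with a larger constant.

### 4.2 Reconstruction Accuracy with Data Size

We now show that Theorem 1 is sharp. Let $w$ be uniform, fix $0<\kappa\le1/(2D)$, and assume $\log N\le\Delta=N^{o(1)}$. Consider all directed networks with in-degree exactly $k$ and out-degree at most $\Delta$, all $F\in\mathcal F$ with $F_k$ $\kappa$-responsive, and all errors bounded by $\sigma$. Let $\mathcal R_N$ be the minimax expected number of wrong rows over this class.

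**Theorem 2.** Suppose that $\sigma\to0$ and

$$\frac{T}{\log N}\,\log\frac1{\max\{\sigma,N^{-s/D}\}}\longrightarrow\tau\in(0,\infty).$$

1. $\mathcal R_N=N^{\min\{1,\,k+1-\tau\}+o(1)}$.
2. If $\tau>k+1$, the sparsest consistent model recovers $A$ with probability tending to one, uniformly over the class. If $\tau<k+1$, the worst-case probability of exact recovery tends to zero for every estimator.
3. If $\tau<k$, then $\mathcal R_N=(1-o(1))N$.
4. If $\sigma=0$ and $T$ is fixed, exact recovery with worst-case probability tending to one is possible if and only if $Ts>(k+1)^2$.

For example, with four parents per node, the least sufficient number of noiseless transitions is 26 for Lipschitz rules, 13 for $s=2$, and one for $s>25$. For $k=T=1$ and $s>4$, the noise thresholds are $\sigma=N^{-2}$ for exact recovery and $\sigma=N^{-1}$ for recovery of almost all rows. These agree with the thresholds for shuffled linear regression [16].

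*Proof.* The hypothesis implies $T=o(\log N)$, so $C^T=N^{o(1)}$. The tolerance in Theorem 1 satisfies $\varepsilon^T\le N^{-\tau+o(1)}$. By (1) and (4), $\Lambda\le N^{k+1-\tau+o(1)}$. This proves all the upper bounds.

For the lower bounds we put a prior on the class. It suffices to treat deterministic estimators.

*Step 1: the prior.* Choose the rows independently and uniformly from their $M=\binom{N-1}{k}$ possible values. Some out-degree exceeds $\log N$ with probability at most $N(ek/\log N)^{\log N}$. This is smaller than every fixed negative power of $N$ and can be ignored.

Let $F^\circ$ be the average of its $D$ arguments, and set $F_d=0$ for $d<k$. All *labels* $\xi$ below are independent and uniform on $[-1,1]$. By passing to subsequences, we may assume that one of two cases holds throughout.

In the *noise case*, $\sigma\ge N^{-s/D}$. Put $a=\sigma$, $F_k=F^\circ$ and $e_i^t=a\xi_{i,t}$.

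In the *rule case*, $\sigma<N^{-s/D}$, so $T$ is bounded. Put $e=0$. We perturb $F^\circ$ by random bumps, as is usual in nonparametric lower bounds [22]. Set

$$\theta=\frac1{\log N},\qquad h=\frac1{\lceil(N/\theta)^{1/D}\rceil},\qquad a=c(\theta h)^s.$$

Take a smooth $\psi:[0,1]\to[0,1]$ that vanishes near the endpoints, equals one on $[\theta,1-\theta]$, and has $j$th derivative $O(\theta^{-j})$. For a cell $Q$ of side $h$, let $\phi_Q$ be the product of $D$ rescaled copies of $\psi$, extended by zero. Let $[Q]$ be the orbit of $Q$ under permutations of the parent coordinates. Define

$$F_k=F^\circ+a\sum_Q\xi_{[Q]}\phi_Q.$$

This rule is symmetric. The perturbation has derivatives of order $j$ bounded by $Cc(\theta h)^{s-j}$, for $j\le q+1$. Its derivatives of order $q$ therefore change over a distance $v$ by at most

$$Cc(\theta h)^{s-q}\min\{1,v/(\theta h)\}\le Cc\,v^{s-q}.$$

Its first derivatives are at most $Cc$, since $s\ge1$. For a small constant $c>0$, the rule belongs to $\mathcal F$ and is $\kappa$-responsive. In both cases, $a^T=N^{-\tau+o(1)}$.

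In the noise case, call every $k$-set $S\not\ni i$ *free* for $i$. In the rule case, call it free if:

- (a) every $x_j^t$ with $j\in\{i\}\cup S$ is at distance at least $\theta h$ from $h\mathbb Z$;
- (b) $x_i^1,\dots,x_i^T$ lie in distinct grid intervals;
- (c) no point $z_j^{t'}(S_j)$ with $j\ne i$ lies in the cell orbit of any $z_i^t(S)$.

Freeness does not depend on $S_i$ or on the labels. If $S_i$ is free, then

$$y_i^t=F^\circ(z_i^t(S_i))+a\xi_{i,t}, \tag{6}$$

where $\xi_{i,1},\dots,\xi_{i,T}$ are distinct labels that no other node uses.

*Step 2: most sets are free.* Let $0<\rho\le a$. Call two disjoint $k$-sets $S,S'$ *close* if

$$\Big|\sum_{j\in S}x_j^t-\sum_{j\in S'}x_j^t\Big|\le\rho\quad\text{for all }t.$$

The probability $\pi$ of this event satisfies

$$\Big(\frac{\rho}{2k}\Big)^T\le\pi\le(2\rho)^T. \tag{7}$$

For the upper bound, integrate one variable at each time. For the lower bound, divide $[0,k]$ into $\lceil k/\rho\rceil$ equal intervals. Two independent, identically distributed sums fall in the same interval with probability at least $1/\lceil k/\rho\rceil$.

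We claim that, in the rule case, for fixed disjoint $S,S'$ avoiding $i$,

$$\Pr(S\text{ is not free for }i)=O(\theta),\qquad\Pr(S\text{ is not free for }i\mid S,S'\text{ close})=O(\theta). \tag{8}$$

Condition (a) fails with probability $O(\theta)$. Integrating the states of one node of $S'$ shows that it fails together with closeness with probability $O(\theta)(2\rho)^T=O(\theta\pi)$. Condition (b) is independent of closeness and fails with probability $O(h)$.

For (c), call $j\ne i$ *near* if $\{j\}\cup S_j$ meets $\{i\}\cup S\cup S'$. The expected number of near nodes is $O(1)$. A violation at a near node requires $|x_i^t-x_j^{t'}|\le h$ for some $t,t'$. This has probability $O(h)$, even given closeness, because closeness does not involve $x_i$. The points of every other node are independent of the states in $\{i\}\cup S\cup S'$. Each such node causes a violation with probability $O(h^D)$. Since $h+Nh^D=O(\theta)$, (8) follows.

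*Step 3: the range $\tau<k$.* Condition on $x$, on all rows other than $i$, and on the labels those rows use. Only the output vector $y_i$ remains random. For each free value of $S_i$, (6) makes it uniform on a cube of side $2a$ inside $[-1,2]^T$. An estimator's decision regions for different parent sets are disjoint. Hence

$$\Pr(\widehat S_i=S_i)\le\Pr(S_i\text{ is not free})+\frac1M\Big(\frac3{2a}\Big)^T. \tag{9}$$

This tends to zero when $\tau<k$, which proves claim 3.

*Step 4: isolated close pairs.* If $\tau>k$, put $\tau'=\tau$. Otherwise choose any $\tau'\in(k,k+1)$. Take $\rho=aN^{-(\tau'-\tau)/T}$, so that $\pi=N^{-\tau'+o(1)}$.

Consider the graph on $k$-sets whose edges are the close pairs. Let $Y$ be the sum of its degrees, and let $W=\sum_S\deg(S)(\deg(S)-1)$. Let $Z$ be the number of vertices that lie in isolated edges. Then

$$Y-2W\le Z\le Y,\qquad\mathbb EY=\binom Nk\binom{N-k}k\pi=N^{2k-\tau'+o(1)}.$$

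Two different unordered pairs $\{S,S'\}$ give linearly independent integer vectors $\mathbf 1_S-\mathbf 1_{S'}$. Some $2\times2$ minor of these vectors is a nonzero integer. Integrating the two corresponding variables at each time shows that both pairs are close with probability at most $(2\rho)^{2T}$. Since $\tau'>k$,

$$\mathbb EW\le N^{3k}(2\rho)^{2T}=o(\mathbb EY),\qquad\mathbb EZ\sim\mathbb EY.$$

Pairs with disjoint supports are independent, so

$$\operatorname{Var}Y\le2\,\mathbb EY+CN^{4k-1}(2\rho)^{2T}.$$

If $\tau'<k+1$, then $\mathbb EY\to\infty$ because $k+1\le2k$. By (7), the variance is then $o((\mathbb EY)^2)$, and $Z/\mathbb EY\to1$ in probability.

Call node $i$ *paired* if $S_i$ belongs to an isolated edge $\{S_i,S_i^*\}$ with $i\notin S_i^*$. Given $x$, these events are independent, and their probabilities sum to $(N-2k)Z/M$. Put

$$\lambda=\frac{(N-2k)\,\mathbb EY}{M}=N^{k+1-\tau'+o(1)}.$$

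Call a paired node *switchable* if both $S_i$ and $S_i^*$ are free for it. Summing (8) over $i,S,S'$ shows that the expected number of paired nodes that are not switchable is $O(\theta\lambda)$ in the rule case. It is zero in the noise case.

For a switchable node, put

$$\zeta_t=\frac{F^\circ(z_i^t(S_i))-F^\circ(z_i^t(S_i^*))}{a},\qquad|\zeta_t|\le1.$$

Let $E_i$ be the event that $i$ is switchable and $|\xi_{i,t}+\zeta_t|\le1$ for all $t$. Let $X=\sum_i\mathbf 1_{E_i}$. Given $x$ and $A$, switchable nodes use disjoint sets of labels. Their events $E_i$ are therefore independent, each with probability at least $2^{-T}$. It follows that

$$\mathbb EX\ge(1-o(1))\,2^{-T}\lambda. \tag{10}$$

If $\tau'<k+1$, Chebyshev's and Markov's inequalities show that at least $\lambda/3$ nodes are switchable with probability tending to one. Since $2^{-T}\lambda\to\infty$, we then have $X\to\infty$ in probability.

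*Step 5: changing a row without changing the data.* Define a map $\Psi_i$ on $E_i$ that replaces $S_i$ by $S_i^*$ and changes the labels as follows. In the noise case, add $\zeta_t$ to $\xi_{i,t}$. In the rule case, for each $t$, exchange the labels of the orbits containing $z_i^t(S_i)$ and $z_i^t(S_i^*)$, and then add $\zeta_t$ to the label of the latter orbit. If the two orbits coincide, the exchange does nothing.

By freeness and (6), every observation is unchanged. The map is an involution of $E_i$. It preserves probability, because it exchanges two equally likely rows and acts on the labels by a permutation and a translation. An estimator cannot get row $i$ right at both a point and its image. Thus

$$\Pr(\widehat S_i\ne S_i)\ge\tfrac12\Pr(E_i).$$

Summing over $i$ and using (10) proves claim 1. When $\tau\le k$, let $\tau'$ decrease to $k$.

Let $\Omega$ be the event of exact recovery. On $\Psi_i(\Omega\cap E_i)$, the estimate is wrong in row $i$ and in no other row. These sets are therefore disjoint subsets of $\Omega^c$, and

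$$\mathbb E[X\mathbf 1_\Omega]\le\Pr(\Omega^c). \tag{11}$$

For every $n\ge1$, this gives $\Pr(\Omega)\le\Pr(X<n)+1/n$. Claim 2 follows.

*Step 6: the noiseless boundary.* If $\sigma=0$ and $T$ is fixed, then $\tau=Ts/D$. Only the case $Ts=D^2$ remains for claim 4. Repeat the rule case with $\rho=a$ and with $\theta$ a small positive constant. The constants in (8) do not depend on $\theta$. Now

$$\pi\asymp N^{-(k+1)},\qquad\mathbb EY\asymp N^{k-1},\qquad\lambda\asymp1,\qquad\mathbb EW=o(\mathbb EY).$$

Thus $\mathbb EX\ge2^{-T}(1-O(\theta)-o(1))\lambda$, which is bounded away from zero. Also

$$\mathbb EY^2\le2\,\mathbb EY+N^{4k}(2\rho)^{2T}=O\big((\mathbb EY)^2\big).$$

The variable $X$ is at most the number of paired nodes. Given $x$, that number is a sum of independent indicators with mean at most $\lambda Y/\mathbb EY$. Hence $\mathbb EX^2=O(1)$, and the Cauchy–Schwarz inequality bounds $\Pr(X\ge1)$ away from zero. Finally, (11) gives $2\Pr(\Omega^c)\ge\Pr(X\ge1)$. ∎

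The same construction shows that the bounded sample size depends on sharing the rule.

**Proposition 3.** Modify the class of Theorem 2 so that each node may have its own $\kappa$-responsive rule in $\mathcal F$. Even with $\sigma=0$, the minimax number of wrong rows is $(1-o(1))N$ whenever

$$T\le\frac{k\log N}{7s\log\log N}.$$

*Proof.* Use the rule case with independent labels for each node, $h=\theta=1/\lceil\log^3N\rceil$ and $a=c(\theta h)^s$. Condition (c) is no longer needed. Conditions (a) and (b) fail with probability $O(T\theta+T^2h)=o(1)$. Since $\log(3/(2a))=(6s+o(1))\log\log N$, the last term in (9) is at most $N^{-k/7+o(1)}$. ∎

Thus no method that remains valid for unrelated smooth node rules can match the sample size in Theorem 2.

### 4.3 Reconstruction in Polynomial Time

We return to the general setting of Section 2.1.

**Theorem 4.** Fix $T$, and put

$$\varepsilon'=10\alpha\le C\left[\sigma+\Big(\frac{R\log^2N}{N}\Big)^{s/(DT)}\right].$$

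For large $N$, with probability at least $1-\Lambda(\varepsilon')-2\delta_N$, Algorithm 1 returns $A$ and satisfies $\|\widehat F_d-F_d\|_\infty\le\varepsilon'$ for every occurring $d$.

*Proof.* We may assume $\Lambda(\varepsilon')\le1$. Consider three events.

- The conclusion of Lemma 3 holds with $T_0=T$.
- $F$ fools no node at tolerance $\varepsilon'$.
- No polynomial in $\mathcal P_h$, placed on a cell and extended by zero, fools more than $L$ nodes at tolerance $\varepsilon'$.

The first fails with probability at most $\delta_N$. By Lemma 1 with $n=1$, the second fails with probability at most $\Lambda(\varepsilon')$. For the third, take $n=\lfloor L/J\rfloor+1\ge(\log^2N)/D$. Its failure probability is at most $N^C/n!\le\delta_N$ for large $N$. Assume that all three events hold.

We show by induction that, at the start of round $d$, the unassigned nodes are exactly those of in-degree at least $d$. For such a node, every $d$-set other than $S_i$ is deficient. A vote through a deficient set means that the polynomial fools the node at tolerance $\alpha+\sigma\le\varepsilon'$. Each pair $(Q,P)$ therefore receives at most $L$ such votes. In particular, the round is skipped if $d$ does not occur.

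Suppose that $d$ occurs. Let $n_Q>L$ be the number of nodes of in-degree $d$ whose $T$ true points all lie in $Q$. All of them vote for $P_F$, so the winning polynomial $\widehat P$ receives at least $n_Q$ votes. Hence at least $n_Q-L$ of these nodes vote for $\widehat P$ through their true parent sets. By Lemma 3, every subcell contains the points of one such voter. At these points, $|\widehat P-P_F|\le2\alpha$. Lemma 2 gives

$$|\widehat P-F|\le4\alpha+C_1h^s=5\alpha-\sigma\quad\text{on }Q.$$

Every true parent set of size $d$ therefore passes step 4. If a deficient set passed, $F$ would fool its node at tolerance $(5\alpha-\sigma)+5\alpha+\sigma=\varepsilon'$, which is excluded. Exactly the nodes of in-degree $d$ are assigned, and all are assigned correctly. ∎

**Corollary 5.** Let $T$ be fixed, $w$ uniform and $\Delta=N^{o(1)}$. Suppose that $\sigma\le N^{-\beta}$ for a fixed $\beta>0$. In each case below, Algorithm 1 recovers the network exactly in polynomial time, with probability tending to one.

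| Dynamics | Network | Smoothness used | Precision |
|---|---|---|---|
| Any $\kappa$-responsive rule in $\mathcal F$ | Balanced | $s>(k+1)^2$ | $\beta T>k+1$ |
| Coupled map lattice or Kuramoto | In-degree exactly $k\ge3$ | $s>(k+1)^2$ | $\beta T>k+1$ |
| Coupled map lattice or Kuramoto | Balanced | $s>2(k+1)^2$ | $\beta T>2(k+1)$ |

The last two systems are infinitely differentiable, so they belong to $\mathcal F$ for any $s$ once $B$ is large enough.

*Proof.* We have $(\varepsilon')^T\le N^{-\min\{\beta T,s/D\}+o(1)}$. For the first row, insert (4) into (1).

For the second row, the term $l=1$ in (1) is $O(N^2(\varepsilon')^{T/2})$. It tends to zero because $k+1\ge4$. The other terms are $O(N^{k+1}(\varepsilon')^{T(1-\eta)})$, which tends to zero for small $\eta$.

For the third row, every term is $O(N^{k+1}(\varepsilon')^{T/2})=o(1)$. ∎

For $s>(k+1)^2$ and fixed $T$, the first row reaches the exact-recovery threshold of Theorem 2. In particular, whenever one noiseless transition suffices for that class, it suffices in polynomial time. The second row includes the 4-regular coupled map lattice studied in [1]. As $N\to\infty$, one random initial state and its successor, the latter measured to accuracy $N^{-5-\eta}$ for any fixed $\eta>0$, determine every edge without knowledge of the logistic map or of the form of the coupling.

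## 5 Conclusion

We have determined the data requirement for jointly learning a sparse network and a shared nonparametric rule. For responsive rules without noise, the least sufficient number of transitions is $\lfloor(k+1)^2/s\rfloor+1$, independent of the size of the network. With vanishing noise, a single exponent gives the minimax number of wrong neighbourhoods. For sufficiently smooth rules and fixed $T$, a polynomial-time algorithm reaches the exact-recovery threshold.

These results have limits. They are asymptotic and make no claim about accuracy at the sizes tested in [1], or about the convergence of GGN training. Algorithm 1 has a large polynomial exponent and is not a practical replacement for gradient methods. A bounded number of transitions requires polynomially small noise, as Theorem 2 shows. We assume scalar states and independent random initial conditions, and the lower bounds concern directed networks.

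Two natural questions remain open. One is whether the threshold can be reached in polynomial time for less smooth rules. The other is whether, when more than one transition is needed, consecutive steps of a single trajectory can replace independent restarts.
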